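\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
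\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Steinberg multiplicities for symmetric pairs]{Steinberg multiplicities for symmetric pairs: sharpness of the Wang--Zou bound and Chevalley involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symmetric pair over a non-archimedean local field of residual characteristic $p$. For $p\neq2$, Wang and Zou bounded the multiplicity of the Steinberg representation by a count of components of a graph, and expected equality. We prove equality. We show that Poincar\'e series always give a basis of the equivariant linear forms, and that the multiplicity is unchanged modulo $\ell$ outside an explicit set of primes. For every $p$, we extend their formula for the space of symmetric matrices to the Chevalley involutions of all split groups. The answer is a closed formula in the root datum. For $\GL_n$ and its simply laced analogues it is a sum of squares of Whittaker dimensions on a double cover. We also correct the multiplicity for the split group $\SO_{2k}$.
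\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Throughout, $K$ is a non-archimedean local field of characteristic different from $2$, and $p$ is its residual characteristic. We consider a connected reductive $K$-group $G$ with an involution $\theta$, and a group $H$ between $(G^\theta)^\circ(K)$ and $G^\theta(K)$. An algebraic group and its group of $K$-points are denoted by the same letter. Our subject is the dimension of
$$\Hom_H(\St,\chi),$$
where $\St$ is the Steinberg representation of $G$ and $\chi$ is a character of $H$.

For Galois pairs, this dimension was predicted by Prasad. It was computed on the Bruhat--Tits building by Broussous and Court\`es \cite{BC,Co} for split $H$ and odd $p$, and by harmonic analysis by Beuzart-Plessis \cite{BP}. Wang and Zou \cite{WZ} extended the building method to all symmetric pairs with $p\neq2$. They obtained an upper bound \cite[Theorem 1.5]{WZ}, and stated the belief that it is always attained \cite[\S1.3, \S8.4]{WZ}. They proved this under further assumptions \cite[Theorem 1.6]{WZ}. The main one asks the fixed part of a $\theta$-stable apartment to be a Coxeter complex whose reflections come from $H$.

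As an application, they computed the multiplicities for the orthogonal subgroups of $\GL_n$ \cite[Theorem 1.2]{WZ}. The sum over all quadratic forms is $(n+1)^2$. This agrees with their Conjecture 1.1, which predicts a sum of squares of Whittaker dimensions on a double cover. Since then, Shtotland \cite{Sh} has characterized the non-vanishing of the multiplicity of a quadratic twist of $\St$ through the dual group, for $G$ and $H$ split and $p$ odd.

We improve both the application and the general theorem of \cite{WZ}.

\subsection{Distinction with respect to a Chevalley involution}\label{introsplit}

Here $p$ is arbitrary. Let $G$ be split, with a split maximal torus $T$ of dimension $r$, cocharacter lattice $Y$, character lattice $Y^*$ and simple roots $\Delta$. For $\alpha\in\Delta$, fix a root homomorphism $\varphi_\alpha:\SL_2\to G$, with root subgroups $u_{\pm\alpha}$. Let $\theta$ be a \emph{Chevalley involution}, that is, $\theta(t)=t^{-1}$ on $T$. Then $\theta(u_\alpha(a))=u_{-\alpha}(c_\alpha a)$ with $c_\alpha\in K^\times$. Put $X=(G/G^\theta)(K)$, write $H_x$ for the stabilizer of $x\in X$, and set
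$$m(X)=\dim\Hom_G(\St,C^\infty(X))=\sum_{x\in G\backslash X}\dim\Hom_{H_x}(\St,\CC).$$
For $\GL_n$, the space $X$ consists of the invertible symmetric matrices. Let
$$\Sigma=K^\times/K^{\times2},\qquad N=|\Sigma|.$$
Thus $N=4$ for odd $p$, and $N=2^{[K:\mathbb Q_2]+2}$ for $p=2$.

We define a graph $\wt\Delta$ with two vertices $\alpha',\alpha''$ for each $\alpha\in\Delta$. Attach to them the vectors
$$v_{\alpha'}=(\alpha^\vee,0),\qquad v_{\alpha''}=(\alpha^\vee,\alpha)$$
of the symplectic space $(Y\oplus Y^*)\otimes\mathbb F_2$, and join two vertices when their vectors pair non-trivially. If $\Delta$ has no double bond, $\wt\Delta$ consists of two copies of the graph underlying $\Delta$. For $B_n$, $C_n$ and $F_4$ it is respectively
$$A_{2n-1}\sqcup A_1,\qquad D_{n+1}\sqcup A_{n-1},\qquad E_6\sqcup A_2 .$$
A set of vertices is \emph{independent} if it contains no edge. For a graph $\Gamma$, put
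$$Z(\Gamma)=\sum_{S\subset\Gamma\text{ independent}}(-N)^{-|S|}.$$
For $I\subset\Delta$, let $\wt I=\{\alpha',\alpha'':\alpha\in I\}$. For $S\subset\wt\Delta$, let $\rk S$ be the rank of $(v_i)_{i\in S}$, and let $\nu(S)$ be the number of $I\subset\Delta$ with $\wt I\subset S$ and $\sum_{\alpha\in I}\alpha\in2Y^*$. Call $S$ \emph{admissible} if it is independent and $\prod_{\alpha''\in S_0}c_\alpha$ is a square for every $S_0\subset S$ with $\sum_{i\in S_0}v_i=0$.

\begin{theorem}\label{thmsplit}
For every split reductive group $G$, every Chevalley involution and every $p$,
$$m(X)=\sum_{S\subset\wt\Delta\ \mathrm{admissible}}(-1)^{|S|}\,\nu(S)\,N^{r-\rk S}.$$
In particular, if the simple roots are linearly independent in $Y^*/2Y^*$ and the simple coroots are linearly independent in $Y/2Y$, then $m(X)=N^rZ(\wt\Delta)$.
\end{theorem}

For odd $p$ this gives, for example:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
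$G$&$\GL_n$&$\mathrm{GSpin}_{2n+1}$&$\mathrm{GSp}_{2n}$&$G_2$&$F_4$&$E_6$&$E_8$\\\hline
$m(X)$&$(n+1)^2$&$3(2n+1)$&$(n+1)(n+8)/2$&$4$&$6$&$9$&$9$\\\hline
\end{tabular}
\end{center}

The two copies of $\Delta$ explain the square in \cite[Conjecture 1.1]{WZ}. In Section \ref{seccover} we recall the Steinberg representations $\wt\St(\rho)$ of a double cover $\wt G$. They are indexed by the irreducible representations $\rho$ of $\wt T$ with a prescribed genuine character on the squares, and they play the role of the representations lifting to $\St$.

\begin{theorem}\label{thmcover}
Assume that the derived group of $G$ is simply connected and that the simple roots are linearly independent in $Y^*/2Y^*$. Let $\wt G$ be a Brylinski--Deligne double cover whose quadratic form is odd on every coroot. Then, for every $p$, the Whittaker dimension of $\wt\St(\rho)$ is $d(\rho)=Z(\Delta)\dim\rho$, and
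$$m(X)=\sum_\rho d(\rho)^2 .$$
\end{theorem}

This applies to the Kazhdan--Patterson double covers of $\GL_n$, to groups of every simply laced type, and to $G_2$. For tame covers and unramified characters, such Whittaker dimensions were determined by Gao \cite{Gao}. In the following cases we also separate the $G$-orbits on $X$.

\begin{theorem}\label{thmorbits}
Let $p$ be arbitrary.
\begin{enumerate}
\item Let $G$ be simply connected of type $G_2$, $E_6$ or $E_8$. Then $X$ has two $G$-orbits, with multiplicities $d(d+1)/2$ and $d(d-1)/2$, where $d$ is respectively
$$N-2,\qquad (N-1)(N^2-5N+5),\qquad (N-1)(N^3-7N^2+14N-7).$$
\item Let $V$ be a non-degenerate quadratic space of dimension $n\geq1$, and let $G=\GL(V)$. Define $e_0=1$, $e_1=\sqrt N$ and $e_{j+1}=\sqrt N\,e_j-e_{j-1}$. Then
$$\dim\Hom_{\Or(V)}(\St,\CC)=\begin{cases}
(e_n^2\pm\sqrt N\,e_n)/(2N)&n\text{ odd},\\
(e_n^2-1)/(2N)&n=2k,\ (-1)^k\det V\notin K^{\times2},\\
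(e_n^2-1)/(2N)+(1\pm e_n)/2&n=2k,\ (-1)^k\det V\in K^{\times2},
\end{cases}$$
where the sign is $+$ exactly when $\SO(V)$ is split. The multiplicity for $\SO(V)$ is larger by one if $V$ is a sum of hyperbolic planes, and is the same otherwise.
\end{enumerate}
\end{theorem}

For odd $p$ we have $e_n=n+1$, and (2) returns the values of \cite[Theorem 1.2]{WZ} for $\Or(V)$. For the split group $\SO_{2k}$, the extra linear form appears there only when $k=1$. It exists for every $k$; Remark \ref{remcorrection} explains the discrepancy.

\subsection{Main general results}\label{introgeneral}

Now let $(G,\theta)$ be arbitrary and $p\neq2$. Let $G^{\rm sc}$ be the simply connected cover of the derived group, and $H_\star=(G^{\rm sc})^\theta(K)$. As in \cite{WZ}, we take $\chi$ trivial on the image of $H_\star$. For a facet $F$ of the reduced building, let $P_F\subset G^{\rm sc}$ be its parahoric subgroup and $U_F$ the pro-unipotent radical of $P_F$.

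A $\theta$-stable facet $F$ is \emph{maximal} if $F^\theta$ is open in $\cA^\theta$ for some $\theta$-stable apartment $\cA\supset F$. It is \emph{effective} if its residue carries a non-zero equivariant harmonic cochain supported on the chambers lying in such apartments. Both notions come from \cite{WZ}. We add a third one. A maximal facet $F$ is \emph{free} if $\theta$ acts non-trivially on the finite group $U_F/U_D$ for every $\theta$-stable face $D$ of $F$ with $\dim D^\theta=\dim F^\theta-1$.

\begin{theorem}\label{thmsharp}
The dimension of $\Hom_H(\St,\chi)$ is the number of $H$-orbits of free effective facets. The Poincar\'e series \eqref{eqP} attached to these orbits converge and form a basis.

The bound of \cite[Theorem 1.5]{WZ} is always attained. That is, in the setting of that theorem ($H=(G^\theta)^\circ$ and $Z(H)\subset Z(G)$), the dimension equals the number of effective components without double edges of the graph $\Gamma(G,\theta)$.
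\end{theorem}

As this count involves no cancellation, it survives reduction modulo $\ell$. A panel in a wall $\fh$ lies in $Q_\fh+1$ chambers, where $Q_\fh$ is a power of $p$.

\begin{corollary}\label{cormod}
Let $\ell\neq p$ be an odd prime dividing none of the numbers $Q_\fh^2-1$. Let $\chi:H\to\overline{\mathbb F}_\ell^\times$ be trivial on $H_\star$. Then $\dim\Hom_H(\St_{\overline{\mathbb F}_\ell},\chi)$ equals the multiplicity in characteristic zero for the Teichm\"uller lift of $\chi$.
\end{corollary}

The Poincar\'e series and their triangularity come from \cite{Co,WZ}. There, non-vanishing is deduced from Macdonald's product formula, which requires a Coxeter group. We observe that the relevant values form the Varchenko matrix \cite{Va} of a periodic hyperplane arrangement, and we use its positivity. Positivity of this kind is known for Coxeter groups from Bo\.zejko and Speicher \cite{BoS}.

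We do not treat general pairs when $p=2$, characters that are non-trivial on $H_\star$, or \cite[Conjecture 1.1]{WZ} for representations other than $\St$.

\subsection{Structure}

Section \ref{secbuilding} contains preliminaries on the building, and Section \ref{secupper} an upper bound. Section \ref{secforms} proves Theorem \ref{thmsharp} and Corollary \ref{cormod}. In these three sections $p\neq2$. Sections \ref{secsplit}, \ref{seccover} and \ref{secorbits} are independent of them, and prove Theorems \ref{thmsplit}, \ref{thmcover} and \ref{thmorbits} in turn.

\section{Involutions on the building}\label{secbuilding}

\subsection{Harmonic cochains}

Fix a $\theta$-invariant metric on the building. Let $\Ch$ be the set of chambers and $\Ch_F$ the set of chambers having $F$ as a face. In a given apartment, $\langle F\rangle$ is the affine span of $F$.

By \cite{BS}, $\St$ is the free module on $\Ch$, twisted by the orientation character $\epsilon_G$, modulo the sums over $\Ch_\Pi$ for all panels $\Pi$. This holds over any coefficient ring. A function $f$ on chambers is \emph{harmonic} if its sum over each $\Ch_\Pi$ is zero. It is \emph{equivariant} if $f(hC)=\epsilon_G(h)\chi(h)f(C)$ for $h\in H$. Thus $\Hom_H(\St,\chi)$ is the space $\cH$ of equivariant harmonic functions on $\Ch$. Equivariant functions are $H_\star$-invariant.

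Every chamber $C$ lies in a $\theta$-stable apartment $\cA$, and $\dim\cA^\theta$ depends only on $C$ \cite[\S4.1]{WZ}. This number is the \emph{$\theta$-rank} of $C$. If $F$ is $\theta$-stable, the chambers of $\Ch_F$ have $\theta$-rank at least $\dim F^\theta$. Let $\Ch^0_F$ be the subset where equality holds; it is non-empty exactly when $F$ is maximal. For $C\in\Ch_F^0$ we have $\cA^\theta\subset\langle F\rangle$, so $F$ is the largest $\theta$-stable face of $C$. Hence the union $\Ch^0=\bigcup_F\Ch_F^0$ is disjoint. We use three results of \cite{WZ}.
\begin{itemize}
\item[(W1)] There are finitely many $H_\star$-orbits of $\theta$-stable facets (\S4.3, applied to $G^{\rm sc}$).
\item[(W2)] For each chamber $C$ there are $C_0\in\Ch^0$ of the same $\theta$-rank and a constant $c=\pm p^{-j}$ such that $f(C)=cf(C_0)$ for every $H_\star$-invariant harmonic $f$ (\S7.4). The proof only counts orbits around panels, so $f$ may take values in any $\mathbb Z[1/p]$-module.
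\item[(W3)] For $F$ maximal, an equivariant harmonic function on $\Ch_F$ supported on $\Ch_F^0$ is unique up to a scalar (\S7.6, \S8.2).
\end{itemize}

For a function $\phi$ on $\Ch^0$, let $\phi_F$ be its restriction to $\Ch_F^0$, extended by zero to $\Ch_F$. Let $\Phi$ be the space of equivariant $\phi$ such that each $\phi_F$ is harmonic at the panels having $F$ as a face, and $\phi_F=0$ unless $F$ is free. By (W1) and (W3), $\Phi$ has a finite basis indexed by the $H$-orbits of free effective facets.

\subsection{Walls in the fixed part of an apartment}

Let $\cA$ be a $\theta$-stable apartment and $E=\cA^\theta$. The \emph{walls of $E$} are the hyperplanes $\fw=\fh\cap E$ cut out by walls $\fh$ of $\cA$. Each chamber $x$ of this arrangement equals $F_x^\theta$ for a maximal facet $F_x$. All the $F_x$ have the same span, namely the intersection of the walls containing $E$.

Let $x,y$ be adjacent chambers of $E$, separated by $\fw$. Let $D$ be the $\theta$-stable facet such that $D^\theta$ is the panel between them. Put
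$$n_\fw=|U_{F_x}/U_D|=\prod_{\fh\cap E=\fw}Q_\fh,\qquad n_\fw^\theta=|(U_{F_x}/U_D)^\theta|.$$

\begin{lemma}\label{lemwall}
The number $n_\fw^\theta$ depends only on the wall $\fw$ of $E$.
\end{lemma}

\begin{proof}
The finite reductive quotient $\underline G_D$ of $P_D$ depends only on $\langle D\rangle$, through canonical and hence $\theta$-equivariant isomorphisms \cite[8.4.16--17]{KP}. The span $\langle D\rangle$ depends only on $\fw$. It remains to compare the two sides of $\fw$. The groups $U_{F_x}/U_D$ and $U_{F_y}/U_D$ are the unipotent radicals in $\underline G_D$ attached to $\pm\mu$, for a $\theta$-fixed cocharacter $\mu$ transverse to $\fw$. Their fixed subgroups are therefore the unipotent radicals of two opposite parabolic subgroups of the reductive group $(\underline G_D^\theta)^\circ$, and have the same order.
\end{proof}

So $F_x$ is free if and only if $n_\fw^\theta<n_\fw$ for every wall $\fw$ of $x$. As $p$ is odd, $H^1(\langle\theta\rangle,\cdot)$ vanishes on pro-$p$ groups. For $\theta$-stable pro-$p$ groups $V'\subset V$, this gives
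\begin{equation}\label{eqH1}
(V/V')^\theta=V^\theta/V'^\theta .
\end{equation}

\begin{lemma}\label{lemnonfree}
Suppose that $F=F_x$ is not free. Then every $C\in\Ch_F$ has a panel $\Pi$ such that $H_\star$ is transitive on $\Ch_\Pi$. If $C\subset\cA$, the wall of $\Pi$ is perpendicular to $E$ and cuts out a wall of $x$.
\end{lemma}

\begin{proof}
Take $\fw,D,y$ as above with $n_\fw^\theta=n_\fw$. Then $\theta$ fixes every root subgroup of $U_F/U_D$. So it preserves the two sides of each wall $\fh$ with $\fh\cap E=\fw$. Such a wall is perpendicular to $E$, and is therefore unique. The other walls through $D$ contain $E$, so they are perpendicular to $\fh$. Thus $\Ch_D=\mathcal R\times\Ch_F$, where $\mathcal R$ is a residue of rank one.

The groups $U_{F_x}/U_D$ and $U_{F_y}/U_D$ are opposite root groups of this rank one factor. They generate a group that is transitive on $\mathcal R$ and trivial on the second factor. By Lemma \ref{lemwall} both are fixed by $\theta$, and by \eqref{eqH1} their elements lift to $H_\star$. Take $\Ch_\Pi=\mathcal R\times\{C\}$.
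\end{proof}

\section{The upper bound}\label{secupper}

The argument here is that of \cite[\S7.7]{WZ}, combined with Lemma \ref{lemnonfree}.

\begin{proposition}\label{propupper}
We have $\dim\cH\leq\dim\Phi$. This holds over any field in which $p$ and all the $Q_\fh+1$ are invertible.
\end{proposition}

\begin{proof}
Let $\cH_j\subset\cH$ consist of the functions vanishing on all chambers of $\theta$-rank greater than $j$. Take $f\in\cH_j$ and a maximal facet $F$ with $\dim F^\theta=j$. The restriction of $f$ to $\Ch_F$ is harmonic and supported on $\Ch_F^0$. If $F$ is not free, Lemma \ref{lemnonfree} gives $(Q_\fh+1)f(C)=0$ for $C\in\Ch_F$, so the restriction is zero. Restriction thus maps $\cH_j$ to the part of $\Phi$ supported in $\theta$-rank $j$. By (W2), its kernel is $\cH_{j-1}$. Now sum over $j$.
\end{proof}

\section{Constructing equivariant linear forms}\label{secforms}

For chambers $C,C'$, put $k(C,C')=\prod_\fh(-Q_\fh)^{-1}$, where $\fh$ runs over the walls separating them in an apartment. This kernel is $G$-invariant. It is harmonic in each variable: around a panel, it has some value $v$ at the nearest chamber, and the value $-v/Q_\fh$ at the $Q_\fh$ others. The \emph{Poincar\'e series} of $\phi\in\Phi$ is
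\begin{equation}\label{eqP}
\cP\phi(C)=\sum_{C'\in\Ch^0}k(C,C')\phi(C').
\end{equation}

\subsection{Convergence}

\begin{lemma}\label{lemconv}
If a free facet exists, then $\sum_{C'\in\Ch^0}|k(C,C')|<\infty$ for every $C$.
\end{lemma}

\begin{proof}
By (W1), it suffices to show that $h\mapsto k(C,hC')$ is integrable on $H_\star$. Let $\varpi$ be a uniformizer, and let $\Lambda$ consist of the elements $\mu(\varpi)$, with $\mu$ a cocharacter of a fixed maximal split torus of $H_\star$. By the Cartan decomposition, $H_\star=\Omega\Lambda\Omega$ for a compact set $\Omega$.

Write $\fg=\fg^+\oplus\fg^-$ for the eigenspaces of $\theta$ on the Lie algebra of $G^{\rm sc}$. For $z\in\Lambda$, let $\|z\|_\pm$ be the product of $\max(1,|a|)$ over the eigenvalues $a$ of $z$ on $\fg^\pm$. The standard estimates for volumes of double cosets \cite[I.1]{Wa} give, for $h\in\Omega z\Omega$,
$$\mathrm{vol}(\Omega z\Omega)\ll\|z\|_+,\qquad |k(C,hC')|^{-1}=[P_C:P_C\cap P_{hC'}]\gg\|z\|_+\|z\|_- .$$
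So the integral is $\ll\sum_{z\in\Lambda}\|z\|_-^{-1}$. The weights on $\fg^-$ are symmetric about $0$. Hence the sum converges unless some $\mu\neq0$ acts trivially on $\fg^-$.

In that case $\theta$ is trivial on the unipotent radicals attached to $\pm\mu$. These generate a normal subgroup, so $\theta$ is trivial on an isotropic simple factor of $G^{\rm sc}$. The component of a maximal facet in the building of that factor is a chamber. Replacing this chamber by one of its panels shows that the facet is not free.
\end{proof}

Each $\phi\in\Phi$ is bounded, by (W1). So $\cP$ is a well-defined linear map $\Phi\to\cH$.

\subsection{Parallel facets}

Two facets are \emph{parallel} if they have the same span in one, hence in every, apartment containing both. Let $\pr_F$ denote the projection to the residue of $F$.

\begin{lemma}\label{lemproj}
Let $F'$ be a maximal facet, $C$ a chamber, $C_0=\pr_{F'}C$ and $\phi\in\Phi$.
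\begin{enumerate}
\item We have $\sum_{C'\in\Ch_{F'}}k(C,C')\phi_{F'}(C')=c_{F'}\,k(C,C_0)\,\phi_{F'}(C_0)$. The constant $c_{F'}$ is positive, and is the same for parallel facets.
\item Let $F$ be a $\theta$-stable face of $C$ with $\dim F\geq\dim F'$. If $C_0\in\Ch^0_{F'}$, then $F$ and $F'$ are parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $k(C,C')=k(C,C_0)k(C_0,C')$. Let $w$ lie in the Weyl group of the residue. On the chambers $C'$ at Weyl distance $w$ from $C_0$, the kernel $k(C_0,C')$ has a constant value $(-1)^{l(w)}Q_w^{-1}$ with $Q_w>0$. By harmonicity and induction on $l(w)$, the sum of $\phi_{F'}$ over them is $(-1)^{l(w)}\phi_{F'}(C_0)$. Hence $c_{F'}=\sum_wQ_w^{-1}$, which depends only on the walls containing $F'$.

(2) The facet $\pr_{F'}F$ is a $\theta$-stable face of $C_0$ having $F'$ as a face. So it equals $F'$. This means that $F\subset\langle F'\rangle$, and the inequality on dimensions finishes the proof.
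\end{proof}

\begin{lemma}\label{lemcount}
Let $x$ be a chamber of $E=\cA^\theta$, and $F=F_x$. The $\theta$-stable facets parallel to $F$ form the disjoint union of the orbits $U_F^\theta\cdot F_y$, where $y$ runs over the chambers of $E$. The orbit of $F_y$ has $\prod n_\fw^\theta$ elements, the product being over the walls of $E$ separating $x$ and $y$.
\end{lemma}

\begin{proof}
Every facet can be moved into $\cA$ by $P_F$. Moreover $P_F$ is the product of $U_F$ and the pointwise stabilizer of $\langle F\rangle$ \cite[\S3.3]{WZ}. So a facet $F''$ parallel to $F$ is $U_F$-conjugate to a facet $F'$ that is open in $\langle F\rangle$. This $F'$ is unique, since a point of $\langle F\rangle$ is determined by its distances to the points of $F$. If $F''$ is $\theta$-stable, uniqueness shows that $F'$ is $\theta$-stable, so $F'=F_y$ for some $y$. By \eqref{eqH1}, $F''\in U_F^\theta\cdot F_y$.

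To count the orbit, take a minimal gallery $x=x_0,\dots,x_s=y$ in $E$. Put $F_i=F_{x_i}$, and let $\fw_i$ and $D_i$ be the wall and the facet between $x_i$ and $x_{i+1}$. The groups $V_i=U_F\cap P_{F_i}$ are $\theta$-stable. They decrease, since every half-apartment containing $F$ and $F_{i+1}$ contains $F_i$.

The orbit $P_{F_i}\cdot F_{i+1}$ consists of the facets opposite to $F_i$ in the residue of $D_i$. The group $U_{F_i}/U_{D_i}$ acts simply transitively on it. This group is generated by the affine root groups whose roots vanish on $\fw_i$ and are positive on $F_i$. These roots are also positive on $F$, so their root groups lie in $V_i$. Hence $V_i/V_{i+1}\cong U_{F_i}/U_{D_i}$, compatibly with $\theta$. By \eqref{eqH1}, $[V_i^\theta:V_{i+1}^\theta]=n^\theta_{\fw_i}$. Multiply over $i$.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{lempos}
Attach a weight $m_\fw\in[-1,1]$ to each wall of $E$. Let $\cK(x,y)$ be the product of the weights of the walls separating $x$ and $y$. Then, for every finitely supported function $b$ on the chambers of $E$,
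$$\sum_{x,y}\cK(x,y)\overline{b(x)}b(y)\ \geq\ \sum_x|b(x)|^2\prod_{\fw\ \mathrm{wall\ of}\ x}(1-|m_\fw|).$$
\end{lemma}

\begin{proof}
Only finitely many walls are involved. Changing the sign of $m_\fw$ amounts to changing the sign of $b$ on one side of $\fw$, so we may assume $m_\fw\geq0$. Delete each wall $\fw$ independently with probability $m_\fw$. Then $\cK(x,y)$ is the probability that $x$ and $y$ lie in the same cell of the remaining arrangement. So the left side is the expectation of
$$\sum_{\text{cells }\sigma}\Big|\sum_{x\subset\sigma}b(x)\Big|^2 .$$
If no wall of $x$ is deleted, then $x$ is itself a cell. Keeping only these cells gives the right side.
\end{proof}

\begin{proposition}\label{propinj}
The map $\cP:\Phi\to\cH$ is injective.
\end{proposition}

\begin{proof}
Let $\phi\neq0$. Choose $F$ of largest dimension with $\phi_F\neq0$, a chamber $C\in\Ch_F^0$ with $\phi(C)\neq0$, and a $\theta$-stable apartment $\cA\supset C$. For a chamber $x$ of $E=\cA^\theta$, let $C_x$ be the chamber of $\cA$ that has $F_x$ as a face and lies on the same side as $C$ of every wall containing $E$. Then $C_x\in\Ch_{F_x}^0$ and $\pr_{F_y}C_x=C_y$. Put $a(x)=\phi(C_x)$. This function is not zero.

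Group the terms of $\cP\phi(C_x)$ according to maximal facets. By Lemma \ref{lemproj} and the choice of $F$, only facets parallel to $F_x$ contribute. The group $U_{F_x}^\theta$ fixes $C_x$ and $\phi$, so all facets in one of its orbits contribute equally. Lemma \ref{lemcount} now gives
\begin{equation}\label{eqvar}
\cP\phi(C_x)=c_F\sum_y\cK(x,y)a(y),\qquad\text{with weights}\quad m_\fw=n_\fw^\theta\prod_{\fh\cap E=\fw}(-Q_\fh)^{-1}.
\end{equation}
Here $|m_\fw|=n_\fw^\theta/n_\fw\leq1$. If $a(x)\neq0$, then $F_x$ is free, so $|m_\fw|<1$ for all walls of $x$. The same count and Lemma \ref{lemconv} show that $\sum_y|\cK(x,y)|<\infty$.

The $\theta$-fixed cocharacters of the split torus of $\cA$, evaluated at $\varpi$, lie in $H_\star$ and translate $E$ by a full lattice. So $a$ and $\cK$ are periodic. Let $b_R$ be the restriction of $a$ to the chambers in a ball of radius $R$, and let
$$q_R=\sum_{x,y}\cK(x,y)\overline{b_R(x)}b_R(y).$$
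Lemma \ref{lempos} and periodicity give $q_R\gg R^{\dim E}$. Suppose that $\cP\phi=0$. By \eqref{eqvar}, $-q_R$ is the sum of $\cK(x,y)\overline{a(x)}a(y)$ over $x$ in the ball and $y$ not in the ball. The rows of $\cK$ are uniformly summable, so this sum is $o(R^{\dim E})$. This is a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
By Propositions \ref{propupper} and \ref{propinj}, $\cP$ is an isomorphism. This proves the first assertion.

The vertices of $\Gamma(G,\theta)$ are the $H$-orbits of maximal facets, and a component is effective when all its vertices are. By \cite[\S8.3, condition (2c)]{WZ}, the vertex of $F_x$ carries a double edge whenever a wall of $x$ is cut out by a wall perpendicular to $E$ containing a panel $\Pi$ such that $\ker\chi$ is transitive on $\Ch_\Pi$. By Lemma \ref{lemnonfree}, this happens for every non-free vertex. So every effective component without double edges contains a free effective vertex. The number of such components is therefore at most $\dim\cH$. The opposite inequality is \cite[Theorem 1.5]{WZ}.
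\end{proof}

\begin{proof}[Proof of Corollary \ref{cormod}]
Consider the Steinberg module over the Witt vectors of $\overline{\mathbb F}_\ell$, and its coinvariants for the lift of $\chi$. They are finitely generated, by (W1) and (W2). So the multiplicity modulo $\ell$ is at least the multiplicity in characteristic zero. By Proposition \ref{propupper} and Theorem \ref{thmsharp}, it remains to show that $\dim\Phi$ is the same in both characteristics.

Let $\Pi$ be a panel having $F$ as a face, with parameter $Q$. By the rank one classification \cite[\S6, \S7.3]{WZ}, the set $\Ch_\Pi\cap\Ch_F^0$ is empty or has $Q\pm1$, $Q-Q^{1/2}$ or $Q-Q^{1/3}$ elements. It consists of one $H_\star$-class, or of two classes of equal size. These cardinalities divide $Q(Q^2-1)$. Hence, in both characteristics, $\Phi$ is defined by equivariance and by the same list of equations of the forms $\phi(C)=0$ and $\phi(C)=-\phi(C')$. The dimension of the solution space depends only on which products of $-1$ and values of $\chi$ equal $1$. Reduction is injective on roots of unity of order prime to $\ell$, so the dimensions agree.
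\end{proof}

\begin{remark}
The condition on $\ell$ is needed already for $\SL_2$. Let $q$ be the residual cardinality. For the split torus, $\Ch^0$ has six orbits, subject to the two equations
$$f_1+f_2+\tfrac{q-1}2(f_3+f_4)=0,\qquad f_1+f_2+\tfrac{q-1}2(f_5+f_6)=0.$$
For an unramified anisotropic torus there are two orbits, subject to $\frac{q+1}2(f_1+f_2)=0$. One of the two multiplicities jumps at each odd prime dividing $q^2-1$.
\end{remark}

\section{Distinction with respect to a Chevalley involution}\label{secsplit}

We return to the notation of \S\ref{introsplit}, with $p$ arbitrary. Write $(\cdot,\cdot)$ for the Hilbert symbol on $\Sigma$. Realize $X$ as the set of $K$-points of the variety $\{g\theta(g)^{-1}\}$, with the action $g\cdot x=gx\theta(g)^{-1}$. Then $T\subset X$, and $H_x$ is the fixed group of $\theta_x=\mathrm{Ad}(x)\circ\theta$. Put
$$\kappa_\alpha(t)=c_\alpha\alpha(t)\in\Sigma .$$

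For $J\subset\Delta$, let $P_J$ be the standard parabolic subgroup and $M_J$ its Levi subgroup. Write $P_\emptyset=B=TU$. The points of $X$ in the big cell are the $ut\theta(u)^{-1}$, with $u\in U$ and $t\in T$. Their complement has measure zero. So the open $B$-orbits are indexed by $T/T^2$, and every open $P_J$-orbit meets $T$.

Let $\cF$ be the space of functions on $T/T^2$. Let $\cF_J\subset\cF$ be the space of functions on the set of open $P_J$-orbits. Then $\cF_J=L^\infty(X)^{P_J}$. Since $B$ and the $P_{\{\alpha\}}$ with $\alpha\in J$ generate $P_J$, we get
\begin{equation}\label{eqchain}
\cF_J=\bigcap_{\alpha\in J}\cF_{\{\alpha\}}.
\end{equation}

\subsection{Calculation in rank one}

For each vertex $i$ of $\wt\Delta$, define a representation $\rho_i$ of $\Sigma$ on $\cF$ by
$$\rho_{\alpha'}(u)f(t)=f(t\alpha^\vee(u)),\qquad\rho_{\alpha''}(u)f(t)=(u,\kappa_\alpha(t))\,f(t\alpha^\vee(u)).$$
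These are representations because $\kappa_\alpha(t\alpha^\vee(u))=\kappa_\alpha(t)$. From $\kappa_\beta(t\alpha^\vee(u))=\kappa_\beta(t)u^{\langle\beta,\alpha^\vee\rangle}$ we obtain
\begin{equation}\label{eqcomm}
\rho_i(u)\rho_j(v)=\begin{cases}(u,v)\,\rho_j(v)\rho_i(u)&\text{if $i$ and $j$ are adjacent},\\ \rho_j(v)\rho_i(u)&\text{otherwise}.\end{cases}
\end{equation}
Let $\cF^i$ be the space of invariants of $\rho_i$, and $\cF^S=\bigcap_{i\in S}\cF^i$.

\begin{lemma}\label{lemrankone}
We have $\cF_{\{\alpha\}}=\cF^{\alpha'}+\cF^{\alpha''}$. The functions in this space supported on $\{\kappa_\alpha=1\}$ form $\cF^{\alpha'}\cap\cF^{\alpha''}$. The fixed torus of $\theta_t$ in the group $\SL_2$ attached to $\alpha$ is split if and only if $\kappa_\alpha(t)=1$.
\end{lemma}

\begin{proof}
On $\SL_2$, the involution $\theta_t$ is $g\mapsto\varepsilon\,{}^tg^{-1}\varepsilon^{-1}$, where $\varepsilon=\mathrm{diag}(b,1)$ and $b=-\alpha(t)/c_\alpha$. The last assertion follows.

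By uniqueness of the decomposition in the big cell of $P_{\{\alpha\}}$, two elements of $T$ in the same $P_{\{\alpha\}}$-orbit are in the same orbit of $M_{\{\alpha\}}=T\varphi_\alpha(\SL_2)$. Now
$$\varphi_\alpha(g)\cdot t=\varphi_\alpha(g\,\varepsilon\,{}^tg\,\varepsilon^{-1})\,t .$$
This lies in $T$ exactly when $g\,\varepsilon\,{}^tg=\mathrm{diag}(ub,u^{-1})$ for some $u$, and it then equals $\alpha^\vee(u)t$. Such a $g$ exists if and only if the form $\langle b,1\rangle$ represents $ub$, that is, $(u,\kappa_\alpha(t))=1$.

So, on a fibre $\{\kappa_\alpha=a\}$, membership in $\cF_{\{\alpha\}}$ means invariance under translation by $\alpha^\vee(\ker(\cdot,a))$. Such functions form the sum of the eigenspaces of $\rho_{\alpha'}$ for the characters $1$ and $(\cdot,a)$. These eigenspaces are the parts of $\cF^{\alpha'}$ and $\cF^{\alpha''}$ supported on the fibre. They coincide if $a=1$, and intersect in zero otherwise.
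\end{proof}

\subsection{Reduction to open orbits}

This step uses the homological approach of Prasad \cite{Pr}; compare the geometric lemma for Ext groups in \cite{Ya}. Let $\chi\in Y^*$ be an algebraic character of $G$. On $H_x$ it takes values in $\{\pm1\}$. We only need the trivial character and the determinant of $\GL_n$.

\begin{proposition}\label{propopen}
For $x\in X$,
$$\dim\Hom_{H_x}(\St,\chi)=\sum_{I\subset J\subset\Delta}(-1)^{|J\setminus I|}\,o_x(I,J).$$
The sum is over the pairs with $\sum_{\beta\in I}\beta\equiv\chi\bmod 2Y^*$ and
\begin{equation}\label{eqeven}
\langle\beta,\alpha^\vee\rangle\text{ even for all }\beta\in I,\ \alpha\in J.
\end{equation}
Here $o_x(I,J)$ counts the open $P_J$-orbits $P_J\cdot t\subset G\cdot x$ with $t\in T$ and $\kappa_\beta(t)=1$ for all $\beta\in I$.

If the simple roots are linearly independent in $Y^*/2Y^*$, then $\Hom_{H_x}(\St,\CC)$ is the part of $\cF/\sum_\alpha\cF_{\{\alpha\}}$ supported on $G\cdot x$.
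\end{proposition}

\begin{proof}
Write $H=H_x$. Let $\cM_J$ be the space of smooth measures on $G/P_J$. The contragredient of the standard resolution of $\St$ \cite[Chapter X]{BW}, \cite{Or} is an exact sequence
\begin{equation}\label{eqres}
0\to\St\to\cM_\emptyset\to\bigoplus_{|J|=1}\cM_J\to\dots\to\cM_\Delta\to0,
\end{equation}
whose maps are push-forwards, up to sign. There are finitely many $H$-orbits on $G/P_J$ \cite{HW}, and they filter $\cM_J$.

Take the orbit of a parabolic subgroup $P$, and put $L=H\cap P$. Let $\fg$, $\fg^+$ and $\fp$ be the Lie algebras of $G$, $H$ and $P$. By Frobenius reciprocity, the orbit contributes $\Ext_L^j(\delta_P\delta_L^{-1},\chi)$ to $\Ext_H^j(\cM_J,\chi)$. The character $\delta_P\delta_L^{-1}$ is the inverse of the modulus of $L$ on the normal space $\fg/(\fg^++\fp)$.

\emph{Non-open orbits.} The group $P$ contains a $\theta_x$-stable maximal split torus \cite[Lemma 2.4]{HW}. So $P$ is the parabolic subgroup $P(\lambda)$ of a cocharacter $\lambda$ commuting with $\theta_x\lambda$. Then $\mu=\lambda+\theta_x\lambda$ is a cocharacter of $L$, and $L\subset P\cap\theta_xP\subset P(\mu)$. Hence $L=L_0\ltimes L_+$, where $\mu$ centralizes $L_0$ and contracts $L_+$. The group $L_+$ is a union of compact subgroups and both characters are trivial on it, so the Ext groups can be computed over $L_0$.

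The normal space is a non-zero quotient of $\fg/(\fp+\theta_x\fp)$, on which all weights of $\mu$ are negative. So the central element $\mu(\varpi)$ of $L_0$, for a uniformizer $\varpi$, acts on the two characters by scalars of different absolute values. All the Ext groups vanish.

\emph{Open orbits.} After conjugation, $L=M_J^{\theta_t}$ with $t\in T$, and the normal space is zero. The flag variety of $M_J$ is irreducible, so the identity component $L^\circ$ is geometrically transitive on the open $L$-orbit. The stabilizer of a point of this orbit is the $2$-torsion group $T[2]$. Thus $L=L^\circ T[2]$. The cohomology of a connected reductive group with trivial coefficients is the exterior algebra on its $K$-rational characters \cite[Chapter X]{BW}, \cite{Or}. Therefore
$$\Ext_L^j(\CC,\chi)=\Big(\textstyle\bigwedge^j\big(X_K^*(L^\circ)\otimes\CC\big)\otimes\chi\Big)^{T[2]}.$$

In a simple group, the fixed group of a Chevalley involution is semisimple except in type $C_n$, $n\geq1$. On a factor $\mathrm{Sp}_{2n}$ with long simple root $\beta$, the involution is conjugation by a similitude $\gamma$ that is antidiagonal on each of the $n$ standard planes. The fixed group is a unitary group over the quadratic algebra $K[\gamma]$. Its centre is isomorphic to the fixed torus in the group $\SL_2$ of $\beta$, and so is split exactly when $\kappa_\beta(t)=1$. An element $s\in T[2]$ sends $\gamma$ to $\beta(s)\gamma$, so it acts on the characters of this centre by the sign $\beta(s)$.

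The long simple roots of the type $C$ components of $J$ are the $\beta\in J$ with $\langle\beta,\alpha^\vee\rangle$ even for all $\alpha\in J$. So $\dim\Ext_H^j(\cM_J,\chi)$ is the sum of $o_x(I,J)$ over the allowed $I$ with $|I|=j$.

\emph{Conclusion.} The sequence \eqref{eqres} gives a spectral sequence
$$\bigoplus_{|J|=i}\Ext_H^j(\cM_J,\chi)\Longrightarrow\Ext_H^{j-i}(\St,\chi).$$
The left side vanishes for $j>i$. So the abutment lies in degree zero, and its dimension is the Euler characteristic. This is the stated formula.

Under the hypothesis of the last assertion, only $I=\emptyset$ occurs. Then $\Hom_H(\cdot,\CC)$ keeps \eqref{eqres} exact. The invariant forms on $\cM_J$ are the integrals of functions that are constant on open orbits, and push-forward of measures is dual to pull-back of functions. The assertion follows.
\end{proof}

\subsection{An adapted basis}

Relations such as \eqref{eqcomm} lead to Temperley--Lieb algebras, as in the Potts model \cite{TL}. We use this as follows.

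\begin{lemma}\label{lembasis}
Let $\Gamma$ be a disjoint union of Dynkin diagrams of type $A$, $D$ or $E$. Let $(\rho_i)_{i\in\Gamma}$ be representations of $\Sigma$ on a finite-dimensional space $\cV$ that satisfy \eqref{eqcomm}. Define $\cV^i$ and $\cV^S$ as above. Then $\cV$ has a basis such that each $\cV^i$ is spanned by basis vectors.

For a basis vector $v$, the set $\tau(v)=\{i:v\in\cV^i\}$ is independent. The number of basis vectors with $\tau(v)=S_1$ is
$$\sum_{S\supset S_1\ \mathrm{independent}}(-1)^{|S\setminus S_1|}\dim\cV^S .$$
\end{lemma}

\begin{proof}
Let $\pi_i=N^{-1}\sum_u\rho_i(u)$ be the projection onto $\cV^i$. Non-adjacent projections commute. If $i$ and $j$ are adjacent, then $\pi_i\rho_j(u)\pi_i=0$ for $u\neq1$, since the Hilbert symbol is non-degenerate. Hence
$$\pi_i\pi_j\pi_i=N^{-1}\pi_i .$$
In particular $\cV^i\cap\cV^j=0$.

As $N\geq4$, there is a real $z\geq1$ with $(1+z)^2=Nz$. Put $T_i=(1+z)\pi_i-1$, so that $(T_i-z)(T_i+1)=0$. For adjacent $i$ and $j$,
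$$T_iT_jT_i=-(1+z)^2(\pi_i\pi_j+\pi_j\pi_i)+(1+z)(\pi_i+\pi_j)-1,$$
which is symmetric in $i$ and $j$. So $\cV$ is a module over the Hecke algebra of the finite Weyl group of $\Gamma$ with parameter $z$. This algebra is semisimple because $z>0$, and $\cV^i$ is the $z$-eigenspace of $T_i$.

In the regular module, this eigenspace is spanned by the Kazhdan--Lusztig basis elements $C'_w$ with $s_iw<w$ \cite{KL}. So these eigenspaces generate a distributive lattice. This property passes to direct sums and direct summands, and hence to $\cV$. A finite family of subspaces generating a distributive lattice has a common adapted basis \cite[Chapter 1, \S7]{PP}. The last assertion is inclusion--exclusion.
\end{proof}

\subsection{Proof of Theorem \ref{thmsplit}}

Apply Lemma \ref{lembasis} to $\cF$ and $\wt\Delta$. Let $\bar\tau(v)$ be the image of $\tau(v)$ in $\Delta$. By \eqref{eqchain} and Lemma \ref{lemrankone}, for $I\subset J$ satisfying \eqref{eqeven},
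$$\sum_{x\in G\backslash X}o_x(I,J)=\#\{v:\ \wt I\subset\tau(v),\ J\subset\bar\tau(v)\}.$$
If \eqref{eqeven} fails, the right side is zero. Indeed, if $\langle\beta,\alpha^\vee\rangle$ is odd, then each of $\alpha',\alpha''$ is adjacent to one of $\beta',\beta''$. So we may sum the right side over all $J\supset I$, with signs $(-1)^{|J\setminus I|}$. Only the vectors with $\tau(v)=\wt I$ survive. As $|\wt I|$ is even, Proposition \ref{propopen} and Lemma \ref{lembasis} give
$$m(X)=\sum_{I:\ \sum_{\beta\in I}\beta\in2Y^*}\#\{v:\tau(v)=\wt I\}=\sum_{S\text{ independent}}(-1)^{|S|}\nu(S)\dim\cF^S .$$

It remains to compute $\dim\cF^S$ for $S$ independent. The operators $\prod_{i\in S}\rho_i(u_i)$ form a representation of $\Sigma^S$. Up to sign, each is a translation of $T/T^2$ times a character. Its trace vanishes unless both are trivial, that is, unless $\sum v_i\otimes u_i=0$. The tuples with this property form a group of order $N^{|S|-\rk S}$. It is generated by the tuples equal to some $u$ on a set $S_0$ with $\sum_{i\in S_0}v_i=0$, and to $1$ elsewhere.

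For such an $S_0$, the set $I_0=\{\alpha:\alpha''\in S_0\}$ has its sum in $2Y^*$. Its roots are pairwise orthogonal. Otherwise a component of $I_0$ would have two ends, and pairing the sum with their coroots shows that each would be the short root of a double bond, which is impossible. So no sign arises in collecting the factors, and $\prod_{i\in S_0}\rho_i(u)$ is the scalar $(u,\prod_{\alpha\in I_0}c_\alpha)$. Averaging traces, we find that $\dim\cF^S=N^{r-\rk S}$ if $S$ is admissible, and $\dim\cF^S=0$ otherwise.

Under the hypotheses of the last assertion, the $v_i$ are linearly independent and $\nu(S)=1$. \qed

\section{Whittaker dimensions on the double cover}\label{seccover}

Assume the hypotheses of Theorem \ref{thmcover}. Let $\mathsf q$ be the Weyl-invariant quadratic form on $Y$ defining $\wt G$, and $\mathsf b$ its bilinear form. We use the following facts from \cite{BD}; see also \cite[\S2]{Gao}. The commutator in $\wt T$ is
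$$[y(u),y'(v)]=(u,v)^{\mathsf b(y,y')},\qquad\text{and}\qquad\mathsf b(\alpha^\vee,y)=\mathsf q(\alpha^\vee)\langle\alpha,y\rangle\equiv\langle\alpha,y\rangle\bmod2 .$$
The pull-back of $\wt G$ by $\varphi_\alpha$ is the metaplectic group $\mathrm{Mp}_2$. Let $\wt h_\alpha(u)$ be the Steinberg lift of $\alpha^\vee(u)$.

\subsection{The Steinberg representations}

The preimage of $T^2$ is central in $\wt T$. Fix a unitary genuine character $\omega$ of it that is trivial on all $\wt h_\alpha(u^2)$, $\alpha\in\Delta$. It exists because the derived group is simply connected. Let $\rho$ run over the irreducible representations of $\wt T$ lying over $\omega$. They are the simple modules of a twisted group algebra of $T/T^2$, so
\begin{equation}\label{eqsquares}
\sum_\rho(\dim\rho)^2=N^r .
\end{equation}

We recall the theory in rank one \cite{GPS}. The diagonal torus of $\mathrm{Mp}_2$ has $N$ genuine characters $\xi$ that are trivial on the $\wt h(u^2)$. Each normalized induced representation $\Ind(\xi|\cdot|^{-1/2})$ has a unique irreducible subrepresentation. It is an even Weil representation, with Jacquet module $\xi|\cdot|^{-1/2}$. For a given non-trivial character of a root subgroup, exactly one of these $N$ Weil representations has a non-zero Whittaker space, and that space is a line.

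Put $\sigma=\rho\otimes\delta_B^{-1/4}$. The principal series of $\wt M_{\{\alpha\}}$ induced from $\sigma$ restricts to $\mathrm{Mp}_2$ as
\begin{equation}\label{eqMp}
\bigoplus_\xi\Ind(\xi|\cdot|^{-1/2})\otimes\rho[\alpha,\xi],
\end{equation}
where $\rho[\alpha,\xi]$ is the $\xi$-eigenspace of the $\wt h_\alpha(u)$ in $\rho$. Its socle $\Theta_\alpha$ under the normal subgroup $\mathrm{Mp}_2$ is a representation of $\wt M_{\{\alpha\}}$ with Jacquet module $\sigma$. Define
$$\wt\St(\rho)=\Ind_{\wt B}^{\wt G}\sigma\ \Big/\ \sum_{\alpha\in\Delta}\Ind_{\wt P_{\{\alpha\}}}^{\wt G}\Theta_\alpha .$$
The Jacquet module of $\Ind\sigma$ consists of the pairwise distinct Weyl conjugates $w\sigma$. That of $\Ind\Theta_\alpha$ consists of those with $w\alpha>0$. So the Jacquet module of $\wt\St(\rho)$ is $w_0\sigma$, with $w_0$ the longest element, and its exponent is $\delta_B^{1/4}$. The $\wt\St(\rho)$ are therefore irreducible, pairwise distinct and square-integrable modulo the centre. See \cite{BJ} for Jacquet modules and Casselman's criterion on covers.

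\subsection{Proof of Theorem \ref{thmcover}}

Let $\psi$ be a generic character of the unipotent group $U^-$ opposite to $U$. The functor of $(U^-,\psi)$-coinvariants is exact. By Rodier's heredity (see \cite{Ba} for covers), its value on an induced representation is the Whittaker space of the inducing representation. The isomorphism is given by integration over the open cell, so it is functorial and compatible with induction in stages.

The functor thus sends $\Ind\sigma$ to the space of $\rho$. By \eqref{eqMp}, it sends $\Ind\Theta_\alpha$ to a single eigenspace $\rho[\alpha,\xi_\alpha]$. Hence
$$d(\rho)=\dim\Big(\rho\Big/\sum_\alpha\rho[\alpha,\xi_\alpha]\Big).$$
The space $\rho[\alpha,\xi_\alpha]$ consists of the invariants of the representation
$$\rho_\alpha(u)=\xi_\alpha(\wt h_\alpha(u))^{-1}\rho(\wt h_\alpha(u))$$
of $\Sigma$. As $\mathsf q$ is odd on all coroots, $\Delta$ has no double bond. So the $\rho_\alpha$ satisfy \eqref{eqcomm} for the graph underlying $\Delta$, and Lemma \ref{lembasis} applies.

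The simple roots are independent modulo $2$, so $\prod\wt h_\alpha(u_\alpha)$ is central in $\wt T$ only when all $u_\alpha$ are squares. Non-central elements have trace zero on $\rho$. Therefore $\dim\rho^S=N^{-|S|}\dim\rho$ for independent $S\subset\Delta$. Lemma \ref{lembasis} with $S_1=\emptyset$ gives $d(\rho)=Z(\Delta)\dim\rho$. By \eqref{eqsquares} and Theorem \ref{thmsplit},
$$\sum_\rho d(\rho)^2=N^rZ(\Delta)^2=N^rZ(\wt\Delta)=m(X).$$
This proves the theorem. \qed

\section{Distinction by the individual subgroups}\label{secorbits}

\subsection{Proof of Theorem \ref{thmorbits}(1)}

The Cartan matrix is symmetric and invertible modulo $2$. After moving the base point of $X$ within $T$, we may assume that all $c_\alpha$ are squares. The only independent subsets of $\wt\Delta$ that map onto $\Delta$ are the set of all $\alpha'$ and the set of all $\alpha''$. Each has $\dim\cF^S=1$. So $\dim\cF_\Delta=2$, and there are two $G$-orbits.

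For $t=\prod\alpha^\vee(t_\alpha)$, put $s(t)=\prod(t_\alpha,t_\beta)$, the product being over the edges $\{\alpha,\beta\}$ of the graph underlying $\Delta$. Then
$$s(t\alpha^\vee(u))=(u,\kappa_\alpha(t))\,s(t).$$
So $s$ is a non-constant element of $\cF_\Delta$, and the two orbits are its level sets. Conjugation by the multiplication operator $s$ exchanges $\rho_{\alpha'}$ and $\rho_{\alpha''}$, and thus exchanges the two components of $\wt\Delta$.

On each component, the commutator pairing \eqref{eqcomm} is non-degenerate. So the operators of one component generate a matrix algebra of size $N^{r/2}$. The two algebras commute, and $\dim\cF=N^r$. Hence $\cF\cong\cV\otimes\cV$, with $s$ acting as the flip up to sign. It follows that
$$\cF\Big/\sum_i\cF^i\cong\mathcal W\otimes\mathcal W,\qquad\mathcal W=\cV\Big/\sum_\alpha\cV^\alpha .$$
By Proposition \ref{propopen}, the two spaces of invariant forms are $\mathrm{Sym}^2\mathcal W$ and $\bigwedge^2\mathcal W$. Finally $d=\dim\mathcal W=N^{r/2}Z(\Delta)$, and counting independent sets gives the three stated polynomials. \qed

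\subsection{Proof of Theorem \ref{thmorbits}(2)}

Let $m(V)$ be the multiplicity for $\Or(V)$, with $m(0)=1$. By Witt's theorem, the open orbits on flags with $j$ steps correspond to the $j$-tuples of non-zero isometry classes with orthogonal sum $V$. Proposition \ref{propopen} counts these with the sign $(-1)^{n-j}$. So, for a function $\xi$ on isometry classes that is multiplicative in orthogonal sums,
$$\sum_Vm(V)\xi(V)y^{\dim V}=\frac1{R_\xi(-y)},\qquad R_\xi(y)=\sum_V\xi(V)y^{\dim V}.$$
Let $\widehat m_n(\xi)$ be the coefficient of $y^n$.

Let $\gamma$ be the Weil index \cite{We}. It is multiplicative and trivial on the hyperbolic plane. It takes opposite values on distinct forms with the same dimension and determinant. For $a\in\Sigma$, put
$$\xi_a(V)=(a,\det V),\qquad\xi_a'(V)=\gamma(V)(a,\det V).$$
Orthogonality of these $2N$ functions gives
\begin{equation}\label{eqinv}
m(V)=\frac1{2N}\sum_\xi\overline{\xi(V)}\,\widehat m_n(\xi).
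\end{equation}
In each dimension at least $2$ there are two forms of each determinant, except that the hyperbolic plane is the only binary form of determinant $-1$. We obtain the following values.
\begin{itemize}
\item By Theorem \ref{thmsplit}, $\widehat m_n(\xi_1)=N^nZ(A_{n-1})^2=e_n^2$. Here we use $Z(A_j)=Z(A_{j-1})-Z(A_{j-2})/N$.
\item For $a\neq1$ we have $R_{\xi_a}=1-(a,-1)y^2$. So $\widehat m_n(\xi_a)$ is $(a,-1)^k$ for $n=2k$, and $0$ for odd $n$.
\item We have $R_{\xi_a'}=1+g_ay+(a,-1)y^2$, where $g_a=\sum_{b\in\Sigma}\gamma(\langle b\rangle)(a,b)$. Modulo squares, an anisotropic plane has $N/2$ diagonalizations and the hyperbolic plane has $N$. So the anisotropic planes cancel in $g_a^2$, and $g_a^2=N(a,-1)$. Hence $\widehat m_n(\xi_a')=e_n(g_a/\sqrt N)^n$.
\end{itemize}
Put $k=\lfloor n/2\rfloor$ and $\delta=(-1)^k\det V$. For odd $n$, formula \eqref{eqinv} becomes
$$2N\,m(V)=e_n^2+\sqrt N\,e_n\,\gamma(\langle\delta\rangle)/\gamma(V).$$
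For even $n$, it becomes
$$2N\,m(V)=e_n^2-1+\big(1+e_n/\gamma(V)\big)\sum_{a\in\Sigma}(a,\delta).$$
These are the stated formulas.

The space $\Hom_{\SO(V)}(\St,\CC)$ is the direct sum of $\Hom_{\Or(V)}(\St,\CC)$ and $\Hom_{\Or(V)}(\St,\det)$. Apply Proposition \ref{propopen} with $\chi=\det$. The congruence forces $n=2k$ and $I=\{\alpha_1,\alpha_3,\dots,\alpha_{2k-1}\}$. Then \eqref{eqeven} forces $J=I$. Exactly one open orbit has $\kappa_\beta=1$ for all $\beta\in I$, namely the $k$-tuple of hyperbolic planes. So $\Hom_{\Or(V)}(\St,\det)$ is a line if $V$ is a sum of hyperbolic planes, and is zero otherwise. \qed

\begin{remark}\label{remcorrection}
For odd $p$, the extra form can also be seen on the building. In \cite[\S10.3]{WZ}, the split group $\SO_{2k}$ is taken to be transitive on the $\theta$-stable chambers. However, the stabilizer of such a chamber in $\Or_{2k}$ lies in an Iwahori subgroup. Its reduction preserves a Lagrangian subspace, so it has determinant $1$. The $\Or_{2k}$-orbit of the chamber therefore splits into two $\SO_{2k}$-orbits, and each contributes one form in Theorem \ref{thmsharp}.
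\end{remark}

\begin{thebibliography}{BoS}

\bibitem[BJ]{BJ} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. 48 (2013).

\bibitem[Ba]{Ba} W. Banks, \emph{Heredity of Whittaker models on the metaplectic group}, Pacific J. Math. 185 (1998).

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018).

\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BoS]{BoS} M. Bo\.zejko and R. Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. 300 (1994).

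\bibitem[BC]{BC} P. Broussous and F. Court\`es, \emph{Distinction of the Steinberg representation}, Int. Math. Res. Not. (2014).

\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES 94 (2001).

\bibitem[Co]{Co} F. Court\`es, \emph{Distinction of the Steinberg representation III: the tamely ramified case}, Ann. Inst. Fourier 67 (2017).

\bibitem[Gao]{Gao} F. Gao, \emph{Kazhdan--Lusztig representations and Whittaker space of some genuine representations}, arXiv:1903.06069.

\bibitem[GPS]{GPS} S. Gelbart and I. Piatetski-Shapiro, \emph{Distinguished representations and modular forms of half-integral weight}, Invent. Math. 59 (1980).

\bibitem[HW]{HW} A. Helminck and S. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993).

\bibitem[KP]{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge Univ. Press, 2023.

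\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem[Or]{Or} S. Orlik, \emph{On extensions of generalized Steinberg representations}, J. Algebra 293 (2005).

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Amer. Math. Soc., 2005.

\bibitem[Pr]{Pr} D. Prasad, \emph{Ext-analogues of branching laws}, Proc. ICM 2018; arXiv:1306.2729.

\bibitem[Sh]{Sh} G. Shtotland, \emph{Distinction of the Steinberg representation and the dual group of a symmetric space}, arXiv:2501.01701.

\bibitem[TL]{TL} H. Temperley and E. Lieb, \emph{Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices}, Proc. Roy. Soc. London A 322 (1971).

\bibitem[Va]{Va} A. Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv. Math. 97 (1993).

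\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[WZ]{WZ} C. Wang and J. Zou, \emph{Distinction of the Steinberg representation with respect to a symmetric pair}, arXiv:2410.03247.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).

\bibitem[Ya]{Ya} C. Yang, \emph{Ext-distinction for $p$-adic symmetric spaces}, arXiv:2312.10974.

\end{thebibliography}

\end{document}
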